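\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Var}{Var}

\title{A Gronwall Proof of the One-sided Differential Equation Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bennett and MacRury showed that if the expected one-step changes of a family of random variables are bounded above by a cooperative system of differential equations, then the variables are unlikely to rise far above its solution. Their proof follows excursions through a critical interval. In this note, we replace that analysis by a one-step Gronwall inequality for a single number: the largest excess of a variable over its trajectory, after the martingale noise has been subtracted. We obtain the same failure probability, and an error term that grows like $e^{Lt}$ instead of $e^{2Lt}$, where $L$ is the Lipschitz constant.
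\end{abstract}

\section{Introduction}\label{sec:intro}

Wormald's differential equation method \cite{Wormald} concerns random variables $Z(0),Z(1),\ldots$ that record the progress of a process with a large parameter $n$. Suppose that the increments $\Delta Z(i):=Z(i+1)-Z(i)$ are bounded, and that their expectation given the history $\cH_i$ is close to $f(i/n,Z(i)/n)$ for a Lipschitz function $f$. The method then says that $Z(i)/n$ typically stays near the solution of $y'=f(t,y)$. Bennett and MacRury \cite{BM} proved a one-sided version, in which both the assumption and the conclusion are upper bounds.

Their example of online matching shows why this is useful. The first $cn$ edges of the random graph process on $n$ vertices arrive one by one, and an algorithm must accept or reject each edge on arrival while maintaining a matching. If $Z(i)$ is the size of the matching after $i$ arrivals, then every algorithm satisfies
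\begin{equation}\label{eq:example}
\E[\Delta Z(i)\mid\cH_i]\le \left(1-2Z(i)/n\right)^2+O(1/n).
\end{equation}
The equation $y'=(1-2y)^2$ with $y(0)=0$ has the solution $y(t)=t/(1+2t)$. The one-sided method therefore bounds every algorithm by $(y(c)+o(1))n$, which is what the greedy algorithm achieves. See \cite[Section 1.1]{BM} for further applications.

For several variables, a monotonicity assumption is needed. We compare vectors coordinatewise, and write $x\vee z$ for their coordinatewise maximum. Functions $f_1,\ldots,f_a$ on a subset of $\R\times\R^a$ are \textbf{cooperative} if $f_j(t,z)\le f_j(t,z')$ whenever both points are in that subset, $z\le z'$ and $z_j=z'_j$. The deterministic model for the one-sided method is the following comparison theorem, which goes back to M\"uller \cite{Muller} and Kamke \cite{Kamke}.

\begin{theorem}\label{thm:comparison}
Let $f_1,\ldots,f_a:\R^{a+1}\to\R$ be Lipschitz and cooperative. Let $y,z:[0,\infty)\to\R^a$ be differentiable, with $z(0)\le y(0)$, and suppose that
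\[
y_j'(t)=f_j(t,y(t)),\qquad z_j'(t)\le f_j(t,z(t))
\]
for all $j$ and $t$. Then $z(t)\le y(t)$ for all $t\ge0$.
\end{theorem}

Our purpose is to give a short proof of its random counterpart, \cite[Theorem 3]{BM}, which appears below as Theorem~\ref{thm:main}.

\subsection{Earlier Proofs}

Warnke \cite{Warnke}, in the spirit of Kurtz \cite{Kurtz}, proved the two-sided theorem by subtracting a martingale, summing the one-step errors, and applying Gronwall's inequality. Bennett and MacRury report that they could not carry this argument over to one-sided bounds \cite[Section 4]{BM}. An obstacle is visible in \eqref{eq:example}. If the algorithm rejects every edge, then $Z(i)$ never exceeds $ny(i/n)$, and yet the bound on its drift exceeds $y'(i/n)$ by an amount of constant order. So the terms to be summed are not controlled by the one-sided error.

The proof in \cite{BM}, which is the only earlier one we know, uses the critical interval method of Telcs, Wormald and Zhou \cite{TWZ} and Bohman, Frieze and Lubetzky \cite{BFL}. It fixes a moving barrier and takes the first time that some variable crosses it. It then goes back to that variable's last entry into an interval below the barrier, estimates the overshoot at entry, and shows that the drift relative to the barrier is nonpositive throughout the excursion. Comparing the two ends of the excursion gives a contradiction.

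We show that Gronwall's argument does work, provided that we \emph{take the maximum over the variables before summing over time}. At each step, only the variable attaining the new maximum matters, and its drift is controlled by the old maximum. This gives a linear recurrence, and the error bound is its solution. No crossing times, entry times or excursions arise.

\section{Main Theorem}\label{sec:main}

Fix $a,n\in\mathbb{N}$ and $L,B,\sigma,\lambda>0$, and put
\[
t_i:=i/n,\qquad g(t):=3\lambda e^{2Lt}.
\]
Let $\cD\subseteq\R^{a+1}$ be a bounded domain (a connected open set), and let $f_1,\ldots,f_a:\cD\to\R$ satisfy:
\begin{enumerate}[a)]
\item each $f_j$ is $L$-Lipschitz with respect to the $\ell^\infty$-norm;
\item $|f_j|\le B$ for each $j$;
\item the $f_j$ are cooperative.
\end{enumerate}
Let $y=(y_1,\ldots,y_a)$ solve $y_j'(t)=f_j(t,y(t))$ on $[0,\sigma]$. As in \cite{BM}, the domain is understood to contain the tube
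\[
\cD^*:=\{(t,z): 0\le t\le\sigma,\ y_k(t)\le z_k\le y_k(t)+g(t)/n\text{ for all }k\}.
\]
This inclusion is not listed in the statement of \cite[Theorem 3]{BM}, but the proof there evaluates $f_j$ on $\cD^*$, and the inclusion is asserted in \cite[Remark 9]{BM}. Remark~\ref{rem:domain} gives alternatives to it, and shows that some such convention is necessary.

\begin{theorem}\label{thm:main}
Let $Z(i)=(Z_1(i),\ldots,Z_a(i))$, $i\ge0$, be adapted to a filtration $(\cH_i)_{i\ge0}$, and let $I$ be a stopping time. Let $\beta,b,\delta>0$ satisfy
\[
\lambda\ge\max\left\{\beta+B,\ \frac{L+BL+\delta n}{3L}\right\}.
\]
Assume the following for all $1\le j\le a$ and $0\le i<\min\{I,\sigma n\}$:
\begin{enumerate}
\item Boundedness: $|\Delta Z_j(i)|\le\beta$ and $\E[(\Delta Z_j(i))^2\mid\cH_i]\le b$.
\item Trend: $(t_i,Z(i)/n)\in\cD$ and $\E[\Delta Z_j(i)\mid\cH_i]\le f_j(t_i,Z(i)/n)+\delta$.
\end{enumerate}
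Assume also, for all $1\le j\le a$:
\begin{enumerate}
\setcounter{enumi}{2}
\item Initial condition: $Z_j(0)\le ny_j(0)+\lambda$.
\end{enumerate}
Then, with probability at least $1-2a\exp\left(-\frac{\lambda^2}{2(b\sigma n+2\beta\lambda)}\right)$,
\begin{equation}\label{eq:conclusion}
Z_j(i)-ny_j(t_i)\ \le\ 3\lambda\left(2e^{Lt_i}-1\right)\ \le\ 3\lambda e^{2Lt_i}
\end{equation}
for all $1\le j\le a$ and $0\le i\le\min\{I,\sigma n\}$.
\end{theorem}

\begin{remark}[The Error Term]
The last expression in \eqref{eq:conclusion} is the bound of Bennett and MacRury. The second inequality is just $2x-1\le x^2$, so only the first needs proof.
\end{remark}

\section{Proving Theorem~\ref{thm:main}}\label{sec:proof}

Cooperativity enters only through the following standard estimate, a version of which is also used in \cite{BM}.

\begin{lemma}\label{lem:coop}
Suppose that $f_1,\ldots,f_a$ are cooperative and $L$-Lipschitz on a set containing $(t,x)$, $(t,z)$ and $(t,x\vee z)$. If $z_j\ge x_j$, and $z_k\le x_k+r$ for all $k$, then $f_j(t,z)\le f_j(t,x)+Lr$.
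\end{lemma}

\begin{proof}
The vector $x\vee z$ dominates $z$, agrees with it in coordinate $j$, and is within $r$ of $x$. Hence $f_j(t,z)\le f_j(t,x\vee z)\le f_j(t,x)+Lr$.
\end{proof}

As motivation, we first recall how this gives the deterministic theorem. The argument is a classical one from the theory of differential inequalities (see \cite{Walter} for background), and we do not use its conclusion later.

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Let $L$ be a Lipschitz constant, and put $u:=\max\{0,z_1-y_1,\ldots,z_a-y_a\}$. At each $t$, the right derivative of $u$ is the derivative of one of the functions attaining the maximum. If that function is $z_j-y_j$, then $z_j(t)\ge y_j(t)$, and Lemma~\ref{lem:coop} bounds the derivative by $Lu(t)$. The same bound holds if it is the zero function. So the continuous function $e^{-Lt}u(t)$ is nonincreasing, and $u(0)=0$ forces $u\equiv0$.
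\end{proof}

In the random setting, we subtract the noise first and raise the floor of the maximum from $0$ to $2\lambda$. This leaves one $\lambda$ for the noise and one for the length of a step. The split into a probabilistic and a deterministic part follows \cite{Warnke,BM}, and the martingale estimate is the one used in \cite{BM}. It rests on our only outside result.

\begin{theorem}[Freedman's Inequality {\cite[Theorem 1.6]{Freedman}}]\label{thm:freedman}
Let $(M(i))_{i=0}^m$ be a martingale with respect to $(\cH_i)$, with $M(0)=0$. Suppose that $|\Delta M(i)|\le K$ for all $i<m$, and that $\sum_{i<m}\Var(\Delta M(i)\mid\cH_i)\le V$, where $K,V>0$ are constants. Then, for every $\lambda>0$,
\[
\mathbb{P}\Big(\max_{i\le m}|M(i)|\ge\lambda\Big)\le2\exp\left(-\frac{\lambda^2}{2(V+K\lambda)}\right).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m:=\lfloor\sigma n\rfloor$ and $T:=\min\{I,m\}$. The martingales
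\[
M_j(i):=\sum_{k<\min\{i,T\}}\big(\Delta Z_j(k)-\E[\Delta Z_j(k)\mid\cH_k]\big)
\]
have increments at most $2\beta$ in absolute value, and conditional variances at most $b$. By Theorem~\ref{thm:freedman} and a union bound, with the stated probability we have $|M_j(i)|\le\lambda$ for all $j$ and all $i\le T$. Fix such an outcome.

For $i\le T$, define
\[
W_j(i):=Z_j(i)-ny_j(t_i)-M_j(i),\qquad u(i):=\max\{2\lambda,W_1(i),\ldots,W_a(i)\}.
\]
Then $u(0)=2\lambda$ by Condition 3, and
\begin{equation}\label{eq:excess}
Z_k(i)-ny_k(t_i)\le u(i)+\lambda\qquad\text{for all }k.
\end{equation}
It therefore suffices to prove, by induction on $i\le T$, that
\begin{equation}\label{eq:induction}
u(i)+4\lambda\le6\lambda e^{Lt_i}.
\end{equation}
Suppose that this holds for some $i<T$. We show that
\begin{equation}\label{eq:gronwall}
\Delta u(i)\le\frac Ln\big(u(i)+4\lambda\big),
\end{equation}
which gives \eqref{eq:induction} for $i+1$ because $1+L/n\le e^{L/n}$.

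We may assume that $\Delta u(i)>0$. Then $u(i+1)=W_j(i+1)>2\lambda$ for some $j$, and $\Delta u(i)\le\Delta W_j(i)$. By the mean value theorem, there is an $s\in(t_i,t_{i+1})$ with
\begin{equation}\label{eq:step}
\Delta W_j(i)=\E[\Delta Z_j(i)\mid\cH_i]-f_j(s,y(s)).
\end{equation}
This is at most $\beta+B\le\lambda$, so $W_j(i)>\lambda$, and hence $Z_j(i)>ny_j(t_i)$. By \eqref{eq:excess}, we can now apply Lemma~\ref{lem:coop} with $x=y(t_i)$, $z=Z(i)/n$ and $r=(u(i)+\lambda)/n$. (Here $(t_i,x\vee z)\in\cD^*$, since \eqref{eq:induction} gives $r\le g(t_i)/n$.) Together with Condition 2, it yields
\begin{align*}
\Delta W_j(i)&\le\frac Ln\big(u(i)+\lambda\big)+\delta+f_j(t_i,y(t_i))-f_j(s,y(s))\\
&\le\frac Ln\big(u(i)+\lambda\big)+\delta+\frac{L(1+B)}{n}\ \le\ \frac Ln\big(u(i)+4\lambda\big).
\end{align*}
The second inequality holds because $f_j$ is $L$-Lipschitz and $y$ is $B$-Lipschitz, and the third because $3L\lambda\ge L+BL+\delta n$. This proves \eqref{eq:gronwall}, and with it the theorem.
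\end{proof}

The two remarks below concern the hypotheses and are not part of the proof.

\begin{remark}[Weaker Hypotheses]
The relaxations listed in \cite[Remark 9]{BM} remain available. We used Lipschitz continuity only on $\cD^*$, and the bound $B$ only along the trajectory. We used Condition 2 only when $Z_j(i)>ny_j(t_i)$ and all variables obey \eqref{eq:conclusion} at time $i$. Finally, the weakened form of cooperativity in that remark gives the conclusion of Lemma~\ref{lem:coop} with $r=g(t_i)/n$, as long as $u(i)+\lambda\le g(t_i)$. The same step then yields
\[
\Delta u(i)\le\tfrac Ln\big(g(t_i)+3\lambda\big)\le\tfrac{2L}{n}g(t_i)\le g(t_{i+1})-g(t_i).
\]
So $u(i)+\lambda\le g(t_i)$ for all $i\le T$, which is the bound of \cite{BM}.
\end{remark}

\begin{remark}[The Domain]\label{rem:domain}
The inclusion $\cD^*\subseteq\cD$ served only to make Lemma~\ref{lem:coop} applicable. It is not needed if $a=1$, since then $x\vee z=z$, or if the $f_j$ extend to cooperative $L$-Lipschitz functions on $\R^{a+1}$. Nor is it needed if $\cD$ is convex. In that case, cut the segment from $x$ to $z$ into $N$ equal pieces. As $\cD$ is open, for large $N$ the lemma applies to each piece with $r/N$ in place of $r$, and we add the results.

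With no convention on $\cD$ at all, even the weaker bound in \eqref{eq:conclusion} can fail. Take $a=2$, $\lambda=n^{2/3}$ and $\varepsilon=\lambda/(2n)$, and let $\cD$ be the union of the boxes
\begin{gather*}
(-1,2)\times(-1,\varepsilon)\times(-1,1),\qquad(-1,2)\times(\varepsilon,2)\times(-5,-3),\\
(-1,0)\times(-1,2)\times(-5,1).
\end{gather*}
The functions $f_1(t,z):=\max\{t,0\}\mathbf{1}_{\{z_1>\varepsilon\}}$ and $f_2:=0$ are cooperative, and on $\cD$ they satisfy a) and b) with $L=1$ and $B=2$. Take $y\equiv0$, $\sigma=\beta=b=1$, $\delta=1/n$ and $I=n$. For large $n$, the deterministic process $Z(i):=\big(\lambda+\binom i2/n,\,-4n\big)$ satisfies Conditions 1--3, and the stated probability tends to $1$. However, $Z_1(n)>(n-1)/2>3e^2\lambda$.
\end{remark}

\section{Recovering the Two-sided Theorem}

Putting absolute values into the same recurrence gives the form of Wormald's theorem stated in \cite[Theorem 10]{BM}. In this case the argument is essentially Warnke's \cite{Warnke}. We keep a) and b), and no longer assume c) or $\cD^*\subseteq\cD$. Instead, we assume that $(t,y(t))$ is at $\ell^\infty$-distance at least $g(t)/n$ from the boundary of $\cD$ for all $t\in[0,\sigma)$.

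\begin{theorem}\label{thm:twosided}
Let $Z$ be adapted to $(\cH_i)_{i\ge0}$, let $I$ be a stopping time, and let $\beta,b,\delta>0$ with $\lambda\ge(L+BL+\delta n)/(3L)$. Assume Condition 1 of Theorem~\ref{thm:main}. Assume also that, for all $j$, we have $|Z_j(0)-ny_j(0)|\le\lambda$ and
\[
\big|\E[\Delta Z_j(i)\mid\cH_i]-f_j(t_i,Z(i)/n)\big|\le\delta
\]
whenever $i<\min\{I,\sigma n\}$ and $(t_i,Z(i)/n)\in\cD$. Then, with the probability stated in Theorem~\ref{thm:main}, we have $|Z_j(i)-ny_j(t_i)|\le g(t_i)$ for all $j$ and all $0\le i\le\min\{I,\sigma n\}$.
\end{theorem}

\begin{proof}
Define $T$, $M_j$ and $W_j$ as before, and again fix an outcome with $|M_j(i)|\le\lambda$ for all $j$ and $i\le T$. Put $v(i):=\max_j|W_j(i)|$, so that $v(0)\le\lambda$. We claim that $v(i)+4\lambda\le5\lambda e^{Lt_i}$ for $i\le T$. At any time $i$ for which this holds,
\[
|Z_k(i)-ny_k(t_i)|\le v(i)+\lambda<g(t_i)\qquad\text{for all }k,
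\]
so the claim implies the theorem. If $i<T$, the same inequality shows that $(t_i,Z(i)/n)\in\cD$. Then \eqref{eq:step} and Lipschitz continuity give, for every $j$,
\[
|\Delta W_j(i)|\le\frac Ln\big(v(i)+\lambda\big)+\delta+\frac{L(1+B)}n\le\frac Ln\big(v(i)+4\lambda\big).
\]
The claim follows by induction.
\end{proof}

\end{document}
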